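\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\operatorname{cost}}

\title{Exact $k$-Means for Pareto Fronts, Monotone Chains,\\ and Planar Points in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ weighted points and an integer $k$, the $k$-means problem asks for a partition into $k$ clusters that minimizes the weighted sum of squared distances to the cluster centroids. On a line, optimal clusters are intervals and the problem is easy. In the plane it is NP-hard. We give the first polynomial-time exact algorithms that we know of for several classes of inputs beyond the line.
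\begin{itemize}
\item For a planar Pareto front, we prove that every cluster of every optimal solution is an interval of the front. This settles a 2018 conjecture of Dupin, Nielsen, and Talbi and gives an $O(n\log n)$ time algorithm for every $k$.
\begin{itemize}
\item The same holds in $\R^d$, in $O(dn\log n)$ time, for every sequence of points in which no two steps form an obtuse angle. This includes all data whose coordinates can be sorted simultaneously. The right angle cannot be replaced by a larger one.
\end{itemize}
\item For energy clustering on a line with exponent $\alpha\in[1,2]$, we show that optimal clusters are intervals, which fails for $\alpha<1$. The standard case $\alpha=1$ is solved in $O(n\log n)$ time.
\item For planar points in convex position, we prove that an optimal cluster consists of at most three arcs, and that three can be necessary. This gives an $O(kn^6)$ time algorithm.
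\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P=\{p_1,\ldots,p_n\}$ be a set of distinct points in $\R^d$, where $p_i$ has weight $w_i>0$. For a nonempty $X\subseteq P$, define its weight, centroid, and cost by
\[
w(X)=\sum_{p_i\in X}w_i,\qquad
c(X)=\frac{1}{w(X)}\sum_{p_i\in X}w_ip_i,\qquad
\cost(X)=\sum_{p_i\in X}w_i\,|p_i-c(X)|^2 .
\]
For $1\le k\le n$, a \emph{$k$-clustering} is a partition of $P$ into $k$ nonempty \emph{clusters}. The \emph{$k$-means problem} is to find a $k$-clustering of minimum total cost.

\subsection{Our results}

The problem is NP-hard for $d=2$~\cite{MNV}, and also for $k=2$ when $d$ is part of the input~\cite{ADHP}. For $d=1$, Fisher~\cite{Fisher} showed that an optimal solution cuts the sorted input into intervals, so dynamic programming applies. We ask how far this kind of structure extends to points that have a natural order but do not lie on a line.

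\paragraph{Pareto fronts.}
A planar set is a \emph{Pareto front} if, when it is sorted by increasing first coordinate, the second coordinate decreases. Such sets are the output of bi-objective optimization, and clustering is used to summarize them. Dupin, Nielsen, and Talbi~\cite{DNTmeans} proposed a dynamic program that finds the best partition of a front into intervals, and conjectured that this partition is optimal among all partitions. As recorded in~\cite{DNTmedoids}, the conjecture would give an $O(n^3)$ time exact algorithm. We know of no earlier proof of it, and of no other polynomial-time exact algorithm for Pareto fronts.

We prove the conjecture in a stronger form: \emph{every} optimal clustering consists of intervals, for arbitrary positive weights. The problem can then be solved in $O(n\log n)$ time, as on a line (Corollary~\ref{cor:pareto}).

\paragraph{Chains in higher dimensions.}
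Our proof uses only the following property of a front.

\begin{definition}
The \emph{steps} of a sequence $p_1,\ldots,p_n$ of distinct points are the vectors $e_j=p_{j+1}-p_j$, $1\le j<n$. The sequence is a \emph{non-obtuse chain} if $\langle e_i,e_j\rangle\ge0$ for all $i$ and $j$.
\end{definition}

A sequence that is monotone in each coordinate is a non-obtuse chain. We show that optimal clusters of a non-obtuse chain are intervals in every dimension, and that they can be computed in $O(d\cdot\min\{kn,n\log n\})$ time (Theorem~\ref{thm:chain}). Thus both sources of hardness, large $k$ and large $d$, disappear on these inputs. If obtuse angles are allowed, however close to $90^\circ$, the interval property fails for three points.

\paragraph{Energy clustering.}
The $k$-groups method~\cite{LR,FRV} replaces squared distances in the pairwise form of the $k$-means objective by distances raised to a power $\alpha\in(0,2]$. It is usually attacked by local search. Even for two clusters on a line and $\alpha=1$, the procedure of Fran\c{c}a, Rizzo, and Vogelstein~\cite[Appendix]{FRV} is presented as finding a local solution. We show that on a line all optimal clusters are intervals if $1\le\alpha\le2$. The exact optimum can be found for every $k$ in $O(n\log n)$ time if $\alpha=1$, and in $O(n^2)$ time in general (Theorem~\ref{thm:energy}).

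\paragraph{Convex position.}
Suppose that $P$ is planar and each of its points is a vertex of the convex hull. An optimal cluster need not be contiguous along the hull, but we show that it has at most three arcs. This yields an $O(kn^6)$ time algorithm (Theorem~\ref{thm:convex}). The bound of three is tight. We do not claim that the running time is.

\subsection{Related work}

Inaba, Katoh, and Imai~\cite{IKI} solved $k$-means in $n^{O(dk)}$ time by enumerating Voronoi partitions. See~\cite{Plane26} for recent progress on exact algorithms for unrestricted planar inputs.

On a line, the costs of intervals satisfy the Monge inequality. Wu~\cite{Wu} combined this fact with matrix searching~\cite{SMAWK} to obtain $O(kn)$ time after sorting. Faster algorithms for large $k$ come from shortest $k$-edge paths in Monge graphs~\cite{Schieber}; Gr{\o}nlund et al.~\cite{GLMNSS} survey this connection. Chi and Lian~\cite{CL} recently gave a deterministic $O(n\log n)$ time algorithm for that path problem. We use these path algorithms as black boxes. In higher dimensions, dynamic programming has been used when contiguity is imposed as a constraint~\cite{Szk}. Our theorem shows that this constraint is free on non-obtuse chains. Boros and Hwang~\cite{BH} give conditions under which optimal partitions are \emph{nested}, which is weaker than consisting of intervals.

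On Pareto fronts, the $k$-medoids and $k$-center problems are known to be polynomial-time solvable~\cite{DNTmedoids,DNTcenter}. For points in convex position, Choi, Lee, and Ahn~\cite{CLA} solved the continuous $k$-center problem, and Tkachenko and Wang~\cite{TW} solved the discrete $k$-center and unit-disk dominating set problems. The latter work bounds the number of arcs assigned to a center by summing angles in a convex polygon. Our Lemma~\ref{lem:three} adapts that argument to centroids.

\subsection{Our approach}

On a line, and for $k$-medoids on a front, the interval property follows from the fact that each point is assigned to its nearest center. This is not enough for $k$-means on a chain, because centroids leave the chain. For example, take $(0,0)$, $(9,1)$, $(10,10)$ with unit weights, and put the first and last points in one cluster. Every point is then strictly closer to its own centroid than to the other one. A proof must therefore use more than the nearest-center condition.

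We first reduce to two clusters, of weights $a$ and $b$. Reading the chain in order, we draw a staircase that moves right for each point of the first cluster and up for each point of the second. The amount by which the two clusters improve on a single cluster is a quadratic function of the deviation of this staircase from the diagonal of its $a\times b$ bounding box. The upper and lower boundaries of the convex hull of the staircase bound this deviation, and each of them is a mixture of deviations of interval splits. It follows that the improvement is at most that of the best interval split, multiplied by $2/(ab)$ times the area of the hull. The hull of a staircase covers at most half of its bounding box, so this factor is at most $1$.

In convex position, the nearest-center condition does suffice. It shows that clusters do not cross, and that a cluster with four arcs would produce a convex polygon whose angles are too small. A dynamic program then searches the partitions that remain.

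\paragraph{Outline.}
Section~\ref{sec:pre} collects standard identities. Section~\ref{sec:chain} treats non-obtuse chains and Pareto fronts, Section~\ref{sec:energy} treats energy clustering, and Section~\ref{sec:convex} treats convex position.

\section{Preliminaries}
\label{sec:pre}

Running times are for the real RAM. An \emph{interval} of a sequence is a nonempty set of consecutive elements. Expanding squares gives
\begin{equation}
\label{eq:cost}
\cost(X)=\sum_{p_i\in X}w_i|p_i|^2-\frac{1}{w(X)}\Big|\sum_{p_i\in X}w_ip_i\Big|^2
=\frac{1}{w(X)}\sum_{\substack{p_i,p_j\in X\\ i<j}}w_iw_j|p_i-p_j|^2 .
\end{equation}
Suppose that we store prefix sums of $w_i$, $w_ip_i$, and $w_i|p_i|^2$, which takes $O(dn)$ time. By the first expression, the cost of a union of $O(1)$ disjoint intervals can then be evaluated in $O(d)$ time. The same expression shows that, for disjoint nonempty sets $X$ and $Y$,
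\begin{equation}
\label{eq:merge}
\cost(X\cup Y)=\cost(X)+\cost(Y)+\Delta(X,Y),\qquad
\Delta(X,Y)=\frac{w(X)w(Y)}{w(X)+w(Y)}\,|c(X)-c(Y)|^2 .
\end{equation}
In particular, a $2$-clustering $\{A,B\}$ is optimal if and only if it maximizes $\Delta(A,B)$.

\section{Non-obtuse chains and Pareto fronts}
\label{sec:chain}

In this section, $p_1,\ldots,p_n$ is a non-obtuse chain with $n\ge2$. We prove the interval property in Section~\ref{sec:structure} and derive the algorithm in Section~\ref{sec:algorithm}.

\subsection{Structural properties}
\label{sec:structure}

Scaling all weights does not change the optimal clusterings, so we assume here that $w(P)=1$. Let $T_j=w_1+\cdots+w_j$. Then $0=T_0<T_1<\cdots<T_n=1$. For a function $u:[0,1]\to\R$, define the vector
\[
v(u)=\sum_{j=1}^{n-1}u(T_j)\,e_j .
\]
The map $v$ is linear. The assumption on the angles enters through the following observation.

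\begin{observation}
\label{obs:mono}
Let $u$ and $u'$ be nonnegative functions. Then $\langle v(u),v(u')\rangle\ge0$. If $u\le u'$, then $|v(u)|\le|v(u')|$, and this inequality is strict if $u(T_j)<u'(T_j)$ for some $1\le j<n$.
\end{observation}

\begin{proof}
The inner product is a nonnegative combination of the numbers $\langle e_i,e_j\rangle\ge0$. If $u\le u'$, then
\[
|v(u')|^2-|v(u)|^2=\sum_{i,j}\big(u'(T_i)u'(T_j)-u(T_i)u(T_j)\big)\langle e_i,e_j\rangle
\]
is a sum of nonnegative terms. If $u(T_j)<u'(T_j)$, the term with $i=j$ is positive because $e_j\neq0$.
\end{proof}

We next express the quality of a $2$-clustering $\{A,B\}$ in terms of $v$. Write $a=w(A)$ and $b=w(B)$, so $a+b=1$. Let $a_j$ and $b_j$ be the weights of $A$ and $B$ among the first $j$ points, so $a_j+b_j=T_j$.

\begin{definition}
The \emph{profile} of $(A,B)$ is the function $g:[0,1]\to\R$ that is linear on each $[T_{j-1},T_j]$ and satisfies $g(T_j)=b\,a_j-a\,b_j$ for $0\le j\le n$.
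\end{definition}

Note that $g(0)=g(1)=0$. The slope of $g$ on $[T_{j-1},T_j]$ is $b$ if $p_j\in A$, and it is $-a$ if $p_j\in B$.

\begin{lemma}
\label{lem:profile}
If $g$ is the profile of $(A,B)$, then $|v(g)|^2=ab\,\Delta(A,B)$.
\end{lemma}

\begin{proof}
Since $p_i=p_n-\sum_{j=i}^{n-1}e_j$, we have
\[
c(A)=p_n-\sum_{j=1}^{n-1}\frac{a_j}{a}\,e_j,\qquad
c(B)=p_n-\sum_{j=1}^{n-1}\frac{b_j}{b}\,e_j .
\]
Hence $v(g)=ab\,(c(B)-c(A))$. By~\eqref{eq:merge}, $\Delta(A,B)=ab\,|c(B)-c(A)|^2$.
\end{proof}

For $1\le s<n$, the $s$-th \emph{interval split} is the pair $(\{p_1,\ldots,p_s\},\{p_{s+1},\ldots,p_n\})$. Let $\Gamma$ be the largest value of $\Delta$ over these $n-1$ splits. The profile of the $s$-th split is the tent function
\[
G_s(x)=\min\{x,T_s\}-xT_s .
\]
It vanishes at $0$ and $1$, and its slope drops by exactly $1$ at $T_s$. Its peak has height $T_s(1-T_s)$. Lemma~\ref{lem:profile} therefore gives
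\begin{equation}
\label{eq:tent}
|v(G_s)|^2\le\Gamma\,T_s(1-T_s)=2\Gamma\int_0^1G_s(x)\,dx .
\end{equation}
This bound in terms of area extends from tents to concave functions with a restricted range of slopes.

\begin{lemma}
\label{lem:concave}
Let $H:[0,1]\to\R$ be concave and linear on each $[T_{j-1},T_j]$, with $H(0)=H(1)=0$. If the first slope of $H$ exceeds its last slope by at most $1$, then
\[
|v(H)|^2\le2\Gamma\int_0^1H(x)\,dx .
\]
\end{lemma}

\begin{proof}
Let $\lambda_s\ge0$ be the drop in the slope of $H$ at $T_s$, for $1\le s<n$. By assumption, $\sum_s\lambda_s\le1$. The function $H-\sum_s\lambda_sG_s$ has no change of slope and vanishes at $0$ and $1$. Thus $H=\sum_s\lambda_sG_s$. By the Cauchy--Schwarz inequality and~\eqref{eq:tent},
\[
|v(H)|^2=\Big|\sum_s\lambda_sv(G_s)\Big|^2
\le\Big(\sum_s\lambda_s\Big)\sum_s\lambda_s|v(G_s)|^2
\le2\Gamma\sum_s\lambda_s\int_0^1G_s
=2\Gamma\int_0^1H .\qedhere
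\]
\end{proof}

To use Lemma~\ref{lem:concave}, we need a bound on area. A \emph{staircase} is a polygonal path that starts at the origin and moves only right or up. Inequalities of the next kind are known for general curves (see Tilli~\cite{Tilli}); we prove the case we need.

\begin{lemma}
\label{lem:stair}
The convex hull of a staircase that ends at $(a,b)$ has area at most $ab/2$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. With no edges, the area is zero. Let $K$ be the hull of a staircase that ends at $z=(\ell,h)$, and append an edge of length $t$. By symmetry, assume that the edge is horizontal. Let $K'$ be the new hull. It suffices to show that the area grows by at most $th/2$. This is clear if $h=0$, so let $h>0$.

Every point of $K'$ has the form
\[
(1-\theta)q+\theta\big(z+(t,0)\big)=q'+(\theta t,0),
\]
where $q\in K$, $\theta\in[0,1]$, and $q'=(1-\theta)q+\theta z\in K$. Let $y$ be the height of this point. Since $q$ has nonnegative height and $z$ has height $h$, we have $y\ge\theta h$. Therefore the horizontal section of $K'$ at height $y$ is contained in the section of $K$ extended to the right by $ty/h$. Both hulls lie between heights $0$ and $h$, so the area grows by at most $\int_0^h(ty/h)\,dy=th/2$.
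\end{proof}

We can now settle the case of two clusters. The proof uses the least concave majorant of a cumulative sum, a standard device in isotonic regression~\cite{BBBB}.

\begin{lemma}
\label{lem:two}
If a $2$-clustering $\{A,B\}$ is not an interval split, then $\Delta(A,B)<\Gamma$. In particular, it is not optimal.
\end{lemma}

\begin{proof}
Name the clusters so that $p_1\in A$, and let $g$ be the profile of $(A,B)$. Let $U$ and $V$ be the least concave majorants of $g$ and $-g$ on $[0,1]$. Both are nonnegative, vanish at $0$ and $1$, and have their breakpoints among the $T_j$.

Each linear piece of $U$ is a chord of the graph of $g$, so its slope lies in $[-a,b]$. Likewise, the slopes of $V$ lie in $[-b,a]$. Since $a+b=1$, Lemma~\ref{lem:concave} applies to both functions and gives
\begin{equation}
\label{eq:UV}
|v(U)|^2+|v(V)|^2\le2\Gamma\int_0^1(U+V).
\end{equation}

\emph{Bounding the area.}
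The convex hull of the graph of $g$ is the region between the graphs of $-V$ and $U$. Its area is thus $\int_0^1(U+V)$. The points $(a_j,b_j)$, $0\le j\le n$, define a staircase that ends at $(a,b)$. The linear map $(x,y)\mapsto(x+y,\,bx-ay)$ takes this staircase to the graph of $g$. Its determinant is $-a-b=-1$, so it preserves area. By Lemma~\ref{lem:stair},
\begin{equation}
\label{eq:area}
\int_0^1(U+V)\le\frac{ab}{2}.
\end{equation}

\emph{Comparing $g$ with its majorants.}
Let $g^+=\max\{g,0\}$ and $g^-=\max\{-g,0\}$. Then $g=g^+-g^-$, $0\le g^+\le U$, and $0\le g^-\le V$.

As $\{A,B\}$ is not an interval split, there is an index $j$ with $p_j\in B$ and $p_{j+1}\in A$. The slope of $g$ increases at $T_j$, from $-a$ to $b$, so $g(T_j)<U(T_j)$. Moreover, $U(T_1)\ge g(T_1)=bw_1>0$, so concavity makes $U$ positive on all of $(0,1)$. Hence $g^+(T_j)<U(T_j)$. Observation~\ref{obs:mono} now gives
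\begin{equation}
\label{eq:split}
|v(g)|^2=|v(g^+)|^2+|v(g^-)|^2-2\langle v(g^+),v(g^-)\rangle<|v(U)|^2+|v(V)|^2 .
\end{equation}

Combining Lemma~\ref{lem:profile} with \eqref{eq:split}, \eqref{eq:UV}, and \eqref{eq:area}, we obtain $ab\,\Delta(A,B)<\Gamma ab$.
\end{proof}

The general case follows by considering the clusters in pairs.

\begin{lemma}[The interval property]
\label{lem:interval}
In every optimal $k$-clustering of a non-obtuse chain, each cluster is an interval.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be two clusters of an optimal clustering. The subsequence formed by $A\cup B$ is a non-obtuse chain, because each of its steps is a sum of steps of $P$. The pair $\{A,B\}$ is an optimal $2$-clustering of this subsequence, since a cheaper one would improve the clustering of $P$. By Lemma~\ref{lem:two}, one of $A$ and $B$ lies entirely before the other. So no point of one cluster lies between two points of another.
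\end{proof}

\paragraph{The angle condition is tight.}
Let $p_2$ be the origin, and let $p_1$ and $p_3$ be unit vectors that form an angle $\varphi\in(0^\circ,90^\circ)$. The two steps form the angle $180^\circ-\varphi$, which can be any obtuse angle. Give the points weights $1,M,1$, and let $k=2$. Each interval split costs $M/(M+1)$, while $\{\{p_1,p_3\},\{p_2\}\}$ costs $1-\cos\varphi<1$. For large $M$, the latter is the unique optimum.

\subsection{The algorithm}
\label{sec:algorithm}

\subsubsection{Algorithm description and correctness}

Consider the directed graph on the vertices $0,1,\ldots,n$ that has, for all $i<j$, an edge $(i,j)$ of length
\[
C(i,j)=\cost(\{p_{i+1},\ldots,p_j\}).
\]
Paths from $0$ to $n$ with exactly $k$ edges correspond to partitions of the chain into $k$ intervals, and the length of a path is the cost of its partition. By Lemma~\ref{lem:interval}, a shortest such path gives an optimal $k$-clustering.

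\subsubsection{Algorithm implementation}

To find the path quickly, we show that the Monge inequality, known for points on a line~\cite{Wu}, holds for all non-obtuse chains.

\begin{lemma}
\label{lem:monge}
For $i<i'<j<j'$, we have $C(i,j)+C(i',j')\le C(i,j')+C(i',j)$.
\end{lemma}

\begin{proof}
Let $X$, $Y$, and $Z$ be the intervals with indices in $(i,i']$, $(i',j]$, and $(j,j']$. By~\eqref{eq:merge},
\[
C(i,j')-C(i,j)=\cost(Z)+\Delta(X\cup Y,Z),\qquad
C(i',j')-C(i',j)=\cost(Z)+\Delta(Y,Z).
\]
So we must show that $\Delta(X\cup Y,Z)\ge\Delta(Y,Z)$. The weight factor in~\eqref{eq:merge} increases when $Y$ is replaced by $X\cup Y$. For the distance factor, write
\[
c(Z)-c(X\cup Y)=\big(c(Z)-c(Y)\big)+\frac{w(X)}{w(X\cup Y)}\big(c(Y)-c(X)\big).
\]
Both terms on the right are averages, or positive multiples of averages, of vectors $p_m-p_l$ with $l<m$. They are therefore nonnegative combinations of steps, and their inner product is nonnegative. Hence $|c(Z)-c(X\cup Y)|\ge|c(Z)-c(Y)|$.
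\end{proof}

We use the following known results.

\begin{lemma}[\cite{SMAWK,Wu,CL}]
\label{lem:path}
Suppose that the lengths $C(i,j)$, $0\le i<j\le n$, satisfy the inequality of Lemma~\ref{lem:monge} and can each be evaluated in constant time. Then a shortest path from $0$ to $n$ with exactly $k$ edges can be found deterministically in $O(kn)$ time~\cite{SMAWK,Wu}, and also in $O(n\log n)$ time~\cite{CL}.
\end{lemma}

\subsubsection{Putting it all together}

By Section~\ref{sec:pre}, each $C(i,j)$ can be evaluated in $O(d)$ time after $O(dn)$ time preprocessing. Lemmas~\ref{lem:interval}, \ref{lem:monge}, and~\ref{lem:path} then give our main result.

\begin{theorem}
\label{thm:chain}
Let $p_1,\ldots,p_n$ be a non-obtuse chain in $\R^d$ with positive weights, given in order. Every optimal $k$-means clustering consists of intervals, and one can be computed in $O(d\cdot\min\{kn,n\log n\})$ time.
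\end{theorem}

If each coordinate is monotone along a sequence, then any two steps agree weakly in sign in each coordinate, and their inner product is nonnegative. A Pareto front is such a sequence once it is sorted.

\begin{corollary}
\label{cor:pareto}
For a planar Pareto front of $n$ weighted points and any $k$, every optimal $k$-means clustering consists of intervals of the front. One can be computed in $O(n\log n)$ time, or in $O(kn)$ time if the front is given sorted.
\end{corollary}

Only the $O(n\log n)$ bound for large $k$ depends on the recent preprint~\cite{CL}. The interval property and the $O(kn)$ bound do not.

\section{Energy clustering on a line}
\label{sec:energy}

Let $x_1<\cdots<x_n$ be real numbers with positive weights, and let $0<\alpha\le2$. The \emph{energy clustering problem}~\cite{LR,FRV} asks for a $k$-clustering that minimizes the sum, over its clusters $X$, of
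\begin{equation}
\label{eq:energy}
\frac{1}{w(X)}\sum_{\substack{x_i,x_j\in X\\ i<j}}w_iw_j\,|x_i-x_j|^\alpha .
\end{equation}
By a theorem of Schoenberg~\cite{Sch}, for $0<\alpha\le2$ there are points $p_1,\ldots,p_n$ in a Euclidean space with $|p_i-p_j|^2=|x_i-x_j|^\alpha$ for all $i,j$. By~\eqref{eq:cost}, energy clustering is exactly the $k$-means problem on these points.

\begin{lemma}
\label{lem:energy}
If $1\le\alpha\le2$, then $p_1,\ldots,p_n$ is a non-obtuse chain.
\end{lemma}

\begin{proof}
For $i<j$, let $r=x_{i+1}-x_i$, $s=x_j-x_{i+1}$, and $t=x_{j+1}-x_j$. These numbers are nonnegative, and
\begin{align*}
2\langle e_i,e_j\rangle
&=|p_i-p_{j+1}|^2+|p_{i+1}-p_j|^2-|p_i-p_j|^2-|p_{i+1}-p_{j+1}|^2\\
&=\big((r+s+t)^\alpha-(r+s)^\alpha\big)-\big((s+t)^\alpha-s^\alpha\big).
\end{align*}
This is nonnegative because $x\mapsto x^\alpha$ is convex on $[0,\infty)$.
\end{proof}

Lemmas~\ref{lem:interval} and~\ref{lem:monge} therefore apply. The points $p_i$ need not be computed, since the algorithm uses only the costs of intervals. For $\alpha=1$, let $T_m=w_1+\cdots+w_m$. Collecting the coefficient of each $x_m$ in~\eqref{eq:energy} gives
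\[
C(i,j)=\frac{1}{T_j-T_i}\sum_{m=i+1}^{j}w_mx_m\,(T_{m-1}+T_m-T_i-T_j).
\]
This can be evaluated in constant time from prefix sums of $w_mx_m$ and $w_mx_m(T_{m-1}+T_m)$. For general $\alpha$, we tabulate two-dimensional prefix sums of $w_iw_j|x_i-x_j|^\alpha$ in $O(n^2)$ time, counting each power as one operation. Each $C(i,j)$ then takes constant time. Lemma~\ref{lem:path} completes the algorithm.

\begin{theorem}
\label{thm:energy}
For $n$ weighted points on a line, any $k$, and $1\le\alpha\le2$, every optimal energy clustering consists of intervals. One can be computed in $O(n^2)$ time, and in $O(n\log n)$ time if $\alpha=1$.
\end{theorem}

The condition $\alpha\ge1$ is necessary. Take the points $-1,0,1$ with weights $1,M,1$, and let $k=2$. Each interval split costs $M/(M+1)$, while grouping the two outer points costs $2^{\alpha-1}$. For $\alpha<1$ and large $M$, the latter is smaller.

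\section{Points in convex position}
\label{sec:convex}

In this section, $P$ is planar, $n\ge3$, and every point is a vertex of the convex hull. We index the points counterclockwise along the hull, modulo $n$, and assume that $k\ge2$. An \emph{arc} of a cluster is a maximal cyclically consecutive set of its points. A \emph{gap} of the cluster is a maximal cyclically consecutive set of the remaining points.

\subsection{Structural properties}

We begin with the strict form of the nearest-center condition. It is a standard consequence of moving one point between clusters, and does not require convex position.

\begin{lemma}
\label{lem:voronoi}
If $A$ and $B$ are distinct clusters of an optimal clustering, then $|p-c(A)|<|p-c(B)|$ for all $p\in A$.
\end{lemma}

\begin{proof}
Let $p\in A$ have weight $\omega$, and first suppose that $p\ne c(A)$. Then $A\setminus\{p\}$ is nonempty, and moving $p$ to $B$ cannot lower the cost. By~\eqref{eq:merge},
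\[
\frac{\omega\,w(A)}{w(A)-\omega}\,|p-c(A)|^2
=\Delta(A\setminus\{p\},\{p\})
\le\Delta(B,\{p\})
\le\omega\,|p-c(B)|^2 .
\]
This gives the strict inequality.

It follows that $c(A)\ne c(B)$. Otherwise some point of $A\cup B$ would differ from the common centroid, contradicting the case just proved for $A$ or for $B$. So the inequality also holds if $p=c(A)$.
\end{proof}

Thus any two optimal clusters are strictly separated by a line. In convex position, this means that they do not \emph{cross}: there are no four points in cyclic order that belong alternately to the two clusters. Consequently, every gap of an optimal cluster is a union of other clusters.

The next proof adapts an angle-sum argument that Tkachenko and Wang~\cite[Lemma~2]{TW} used for unit disks centered at input points.

\begin{lemma}
\label{lem:three}
Every cluster of an optimal clustering has at most three arcs.
\end{lemma}

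\begin{proof}
Suppose that a cluster $A$ has $m\ge4$ arcs, and let $c=c(A)$. Let $z_1,\ldots,z_m$ be the centroids of these arcs in counterclockwise order. Choose a cluster inside the gap that follows the $i$-th arc, and let $q_i$ be its centroid.

We claim that $z_1,q_1,\ldots,z_m,q_m$ are the vertices of a strictly convex polygon $Q$, in this order. These points are convex combinations of $2m$ disjoint blocks of $P$ that appear in counterclockwise order. The signed area of a triangle is affine in each vertex, and it is positive for three points of $P$ taken in counterclockwise order. It is therefore positive for any three of our $2m$ points taken in the listed order. This proves the claim.

The point $c$ is a convex combination of $z_1,\ldots,z_m$ with positive coefficients, so it lies in the interior of $Q$. Joining it to all vertices divides $Q$ into $2m$ triangles of the form $c\,z_i\,q_j$. By Lemma~\ref{lem:voronoi}, the cluster $A$ lies in the open halfplane of points closer to $c$ than to $q_j$, and hence so does $z_i$. Thus $|z_i-c|<|z_i-q_j|$. In each triangle, the angle at $q_j$ is therefore smaller than the angle at $c$.

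The angles at $c$ sum to $2\pi$, so the interior angles of $Q$ at $q_1,\ldots,q_m$ sum to less than $2\pi$. Each interior angle at a point $z_i$ is less than $\pi$. All interior angles of $Q$ sum to $(2m-2)\pi$, which gives $(2m-2)\pi<2\pi+m\pi$. Hence $m<4$, a contradiction.
\end{proof}

\paragraph{Three arcs can be necessary.}
Take the vertices of an equilateral triangle of side $2$, each with weight $M$, and the midpoints of its sides, each with weight $1$. Let $k=4$. For large $M$, an optimal clustering keeps the three vertices apart, and its fourth cluster consists of $r\in\{1,2,3\}$ midpoints. As $M\to\infty$, the best cost for a given $r$ tends to $(r-1)/2+(3-r)$. So for large $M$, the unique optimum has $r=3$. It remains optimal when the midpoints are moved slightly outward, which puts all six points in convex position.

\subsection{The algorithm}

\subsubsection{Algorithm description and correctness}

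A \emph{segment} is a linearly ordered sequence $p_i,p_{i+1},\ldots,p_{i+\ell-1}$ with $1\le\ell\le n$. There are $n^2$ segments, and $n$ of them contain all of $P$. A partition of a segment $I$ is \emph{admissible} if no two parts cross and each part is a union of at most three intervals of $I$. Let $f(I,t)$ be the minimum cost of an admissible partition of $I$ into $t$ nonempty parts, or $\infty$ if there is none.

\begin{observation}
\label{obs:opt}
The optimal $k$-means cost is the minimum of $f(I,k)$ over the $n$ segments $I$ that contain all of $P$.
\end{observation}

\begin{proof}
Every finite value $f(I,k)$ for such an $I$ is the cost of a $k$-clustering. Conversely, take an optimal clustering and cut the cyclic order between two neighboring points in different clusters. No arc is cut. By Lemmas~\ref{lem:voronoi} and~\ref{lem:three}, the clustering is an admissible partition of the resulting segment.
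\end{proof}

In the next lemma, juxtaposition denotes the concatenation of segments, all of which are nonempty.

\begin{lemma}
\label{lem:rec}
We have $f(I,1)=\cost(I)$. For $t\ge2$, the value $f(I,t)$ is the minimum of the following quantities:
\begin{enumerate}
\item $f(J_1,t_1)+f(J_2,t_2)$, where $I=J_1J_2$ and $t_1+t_2=t$;
\item $\cost(R_1\cup R_2)+f(J,t-1)$, where $I=R_1JR_2$;
\item $\cost(R_1\cup R_2\cup R_3)+f(J_1,t_1)+f(J_2,t_2)$, where $I=R_1J_1R_2J_2R_3$ and $t_1+t_2=t-1$.
\end{enumerate}
Here $t_1$ and $t_2$ are positive integers, and the minimum of an empty set is $\infty$.
\end{lemma}

\begin{proof}
Each finite quantity in the list is the cost of an admissible partition of $I$ into $t$ parts. For the converse, take a cheapest admissible partition, and let $A$ be the part that contains the first point of $I$.

Suppose that $A$ does not contain the last point of $I$. Let $J_1$ be the prefix of $I$ that ends at the last point of $A$, and let $J_2$ be the rest. A part that met both $J_1$ and $J_2$ would cross $A$. So the partition restricts to admissible partitions of $J_1$ and $J_2$, and its cost is at least a quantity of the first type.

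Suppose now that $A$ contains the last point of $I$. Since $t\ge2$, it consists of exactly two or three maximal intervals. Every other part lies between two successive ones, since otherwise it would cross $A$. The cost is then at least a quantity of the second or third type.
\end{proof}

We compute $f(I,t)$ for all segments $I$ in the order $t=1,\ldots,k$. Lemma~\ref{lem:rec} refers only to smaller values of $t$. Observation~\ref{obs:opt} gives the optimal cost, and following the minimizing choices gives the clusters.

\paragraph{Time analysis.}
By Section~\ref{sec:pre}, each cost in Lemma~\ref{lem:rec} takes constant time. For a fixed $t$, the first type takes $O(kn^3)$ time over all $I$, and the second takes $O(n^4)$ time. For the third type, we first compute
\[
\min_{t_1+t_2=t-1}\big(f(J_1,t_1)+f(J_2,t_2)\big)
\]
for all pairs of segments $(J_1,J_2)$, in $O(kn^4)$ time. Each of the $O(n^6)$ choices of $I$, $J_1$, and $J_2$ then takes constant time. Since $k\le n$, one value of $t$ takes $O(n^6)$ time.

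\subsubsection{Putting it all together}

Summing over $t$, and including the time to sort the points along the hull, we obtain our last result.

\begin{theorem}
\label{thm:convex}
For $n$ weighted points in convex position in the plane and any $k$, an optimal $k$-means clustering can be computed in $O(kn^6)$ time.
\end{theorem}

\end{document}
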